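\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[left=3.2cm,right=3.2cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{obs}[prop]{Observation}
\newtheorem{prob}[prop]{Problem}

\DeclareMathOperator{\cf}{cf}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\oo}{\omega}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\setm}{\setminus}
\newcommand{\rev}[2]{{#1}\circlearrowright{#2}}
\newcommand{\rs}[1]{\mathbb{RS}({#1})}

\title{A duality theorem for cycle reversions in infinite digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C20, 05C63, 05C38, 03E05}
\keywords{cycle reversion, reorientation, tournament, stationary set, singular compactness}

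\begin{document}

\begin{abstract}
We determine which reorientations of a digraph of arbitrary size can be produced by a locally finite sequence of cycle reversions. A set of edges can be given prescribed directions if and only if the prescription contains no obstruction; obstructions are built from finite cuts and stationary sets. It follows that the problem is compact at every singular cardinal. The sizes of cuts alone do not decide it: the infinite analogue of Ryser's theorem fails for a tournament of size $\aleph_1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

What can a digraph be turned into if the only permitted move is to reverse a directed cycle? For finite tournaments the answer goes back to H. J. Ryser \cite{ryser}: we obtain exactly the tournaments with the same out-degrees. The same holds for the reorientations of any finite digraph.

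For infinite digraphs, P. Ellis and D. T. Soukup \cite{ES} formalized the process as follows. A \emph{reversal sequence} of $D$ is a well-ordered sequence $\mc C$ of finite cycles, reversed one after another, such that each cycle is directed when its turn comes and each edge lies on only finitely many of them. The second requirement gives every edge a definite direction at limit stages. We write $\rs D$ for the collection of these sequences and $\rev{D}{\mc C}$ for the outcome. The digraphs of this form are called \emph{reachable} from $D$.

Interest in this notion comes from a conjecture of S. Thomass\'e: from every digraph one can reach a digraph of dichromatic number at most two, i.e.\ one whose vertices are covered by two acyclic sets. A proof for finite digraphs appears in \cite{CT}. The conjecture was proved for all tournaments in \cite{ES}, and in general by Ellis, A. Jo\'o and Soukup \cite{EJS}. These theorems find one well-behaved member of the class of reachable digraphs. Our aim is to describe the whole class.

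Two cases are understood. For a vertex set $X$, let $d^+_D(X)$ be the number of arcs of $D$ which leave $X$. First, if the cycles are required to be edge-disjoint, then cuts give a complete answer, by the directed version of Nash-Williams' cycle decomposition theorem.

\begin{theorem}[Jo\'o \cite{joo}]\label{thm:joo}
A set $R$ of arcs is a disjoint union of directed cycles if and only if every vertex set is entered and left by the same cardinal number of arcs of $R$.
\end{theorem}

Second, for countable digraphs the problem reduces to finite sets of edges.

\begin{theorem}[Ellis, Jo\'o and Soukup \cite{EJS}]\label{thm:ejs}
A reorientation $D^*$ of a countable digraph $D$ is reachable if and only if, on each finite set of edges, $D^*$ agrees with some reachable digraph.
\end{theorem}

It is also shown in \cite{EJS} that a reachable $D^*$ satisfies $d^+_{D^*}(X)\leq d^+_D(X)$ for all $X$, and that Theorem \ref{thm:ejs} fails for uncountable digraphs; the example given there violates this inequality. In view of Theorem \ref{thm:joo}, one would expect the cut inequalities to be sufficient. They are not, even for tournaments and even when they all hold with equality.

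\begin{theorem}\label{thm:example}
There are tournaments $T$ and $T^*$ on the same set of $\aleph_1$ vertices such that $d^+_{T^*}(X)=d^+_T(X)$ for every vertex set $X$, but $T^*$ is not reachable from $T$.
\end{theorem}

We identify what is missing, and we do so for partial prescriptions as well. A \emph{demand} in $D$ is an orientation $P$ of a set $E(P)$ of edges of $D$. A sequence $\mc C\in\rs D$ \emph{realizes} $P$ if $P\subseteq\rev{D}{\mc C}$, and $P$ is \emph{realizable} if there is such a sequence. For an edge set $N$, we write $D-N$ and $P-N$ for the results of deleting the edges in $N$. The next definition is by recursion on the size of the demand.

\begin{definition}\label{def:obs}
A demand $P$ is an \emph{obstruction} in $D$ if one of the following holds.
\begin{enumerate}[(i)]
\item $P$ is finite, and there is a vertex set $X$ such that every arc of $P$ leaves $X$ and $d^+_D(X)<|P|$.
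\item $|P|=\kappa$ is regular and uncountable, and there is a continuous increasing sequence $\langle N_\alpha\rangle_{\alpha<\kappa}$ of edge sets of size $<\kappa$, with $E(P)\subseteq\bigcup_{\alpha<\kappa}N_\alpha$, such that
\[
\{\alpha<\kappa: P-N_\alpha\text{ contains an obstruction in }D-N_\alpha\text{ of size}<\kappa\}
\]
is stationary in $\kappa$.
\end{enumerate}
\end{definition}

In (i), the demand asks for more arcs out of $X$ than are available. In (ii), the first $\alpha$ stages have used up edges on which a later part of the demand depends, and this happens stationarily often.

\begin{mthm}
Let $D$ be a digraph of arbitrary size. A demand in $D$ is realizable if and only if it contains no obstruction. In particular, a reorientation of $D$ is reachable if and only if it contains no obstruction.
\end{mthm}

No obstruction has singular size. This is one part of the following description of the cardinals to which Theorem \ref{thm:ejs} extends. Say that \emph{compactness holds at $\kappa$} if, in every digraph, a demand of size $\kappa$ is realizable whenever all its subsets of size $<\kappa$ are.

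\begin{cor}\label{cor:compact}
Compactness holds at $\aleph_0$, at singular cardinals and at weakly compact cardinals. It fails at successor cardinals, and at every regular uncountable cardinal with a non-reflecting stationary subset. These failures are witnessed by pairs of tournaments with the same cut sizes.

If $V=L$, then compactness holds at an uncountable $\kappa$ if and only if $\kappa$ is singular or weakly compact.
\end{cor}

The recursive use of stationary sets in Definition \ref{def:obs} is modelled on the criterion for transversals of R. Aharoni, C. St. J. A. Nash-Williams and S. Shelah \cite{ANS}; see \cite{BCKR} for an analogous result on the colouring number. The singular case adapts the method of Shelah's compactness theorem \cite{shelah}, in the form given by W. Hodges \cite{hodges}. Our results settle the reachability problem. They make no progress on the two conjectures about finite digraphs, due to Neumann-Lara and to Erd\H os and Neumann-Lara, which are recalled at the end of \cite{ES}.

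\medskip

Section \ref{sec:outline} sketches the proof, and Section \ref{sec:prelim} shows that obstructions cannot be realized. The converse occupies Sections \ref{sec:countable}--\ref{sec:regular}. In Section \ref{sec:tour} we prove Theorem \ref{thm:example} and Corollary \ref{cor:compact}, and in Section \ref{sec:nested} we show that the recursion in Definition \ref{def:obs} is needed. We close with some questions.

\subsection*{Notations and terminology}
Digraphs have no loops. As in \cite{EJS}, parallel edges are allowed, although our examples have none. An \emph{arc} is an edge with a direction, and $uv$ denotes an arc from $u$ to $v$. Digraphs and demands are treated as sets of arcs. For an edge set $A$, the arcs of $D$ or $P$ whose edges lie in $A$ form $D\uhr A$ or $P\uhr A$. The set of edges used by a reversal sequence $\mc C$ is $E(\mc C)$.

An increasing sequence of sets is \emph{continuous} if it takes unions at limit stages. A stationary $S\subseteq\kappa$ is \emph{non-reflecting} if $S\cap\delta$ is non-stationary in $\delta$ for every $\delta<\kappa$ of uncountable cofinality. For set theory we refer to \cite{jech}.

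\section{An outline of the main theorem}\label{sec:outline}

We realize an obstruction-free demand $P$ by induction on $|P|$, for all digraphs at once. The plan is to cover $E(P)$ by disjoint smaller edge sets $A$ such that $P\uhr A$ is realizable in $D\uhr A$. The difficulty is that the induction hypothesis realizes $P\uhr A$ only with the help of edges outside $A$, and these edges have prescribed directions of their own.

\subsection*{Part I - outline}
We settle countable demands and deduce a merging lemma: if countably many reversal sequences between them realize all finite subsets of $P$, then a single sequence realizes $P$. The given sequences need not be compatible in any way. So we may add the helping edges to $A$, realize the enlarged demand from scratch, and repeat this $\oo$ times.

\subsection*{Part II - outline}
If $|P|$ is singular, we run $\cf(|P|)$ such processes side by side. They are interlocked so that their results form a continuous chain, and the merging lemma applies to the consecutive differences.

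\subsection*{Part III - outline}
If $|P|$ is regular, one chain of length $|P|$ suffices. As $P$ is not an obstruction, the induction hypothesis remains available after deleting any one of a club of initial segments.

\section{Further preliminaries}\label{sec:prelim}

Given $\mc C\in\rs D$, take the finest partition of $E(D)$ in which every cycle of $\mc C$ lies within one class. We call the classes the \emph{blocks} of $\mc C$; unused edges are singleton blocks. The following is essentially the canonical decomposition of \cite[Section 8]{ES}.

\begin{obs}\label{obs:blocks}
Let $\mc C\in\rs D$.
\begin{enumerate}
\item The blocks of $\mc C$ are countable.
\item If $A$ is a union of blocks, then the cycles of $\mc C$ which lie in $A$ form a sequence $\mc C[A]\in\rs{D\uhr A}$, and this has the same effect on $A$ as $\mc C$.
\item A realizable demand $P$ is realized by a sequence which uses at most $|P|+\aleph_0$ edges.
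\end{enumerate}
\end{obs}

\begin{proof}
Each edge shares a cycle with only finitely many others, which gives (1). At any stage, the direction of an edge depends only on the earlier cycles in its block, which gives (2). For (3), keep only the blocks that meet $E(P)$.
\end{proof}

Conversely, reversal sequences with pairwise disjoint edge sets can be concatenated in any well-order. This gives:

\begin{obs}\label{obs:glue}
If $E(P)$ is covered by pairwise disjoint edge sets $A$ such that $P\uhr A$ is realizable in $D\uhr A$, then $P$ is realizable in $D$.
\end{obs}

A directed cycle enters and leaves a vertex set equally often. Hence a \emph{finite} reversal sequence preserves every value $d^+_D(X)$, and so it does not change which finite demands are obstructions.

We can now prove the `only if' half of the Main Theorem.

\begin{lemma}\label{lm:easy}
An obstruction in $D$ is not realizable in $D$.
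\end{lemma}

\begin{proof}
We use induction on the size of the obstruction $P$, for all digraphs at once. Suppose first that $P$ is finite, with witness $X$, and let $k=d^+_D(X)<|P|$. At every stage of a reversal sequence, at most $k$ arcs leave $X$. Indeed, successor steps preserve the number of such arcs, and $k+1$ arcs leaving $X$ at a limit stage would all be present at some earlier stage. So $P$ is never realized.

Now let $|P|=\kappa$ be uncountable, with witness $\langle N_\alpha\rangle_{\alpha<\kappa}$, and suppose that $\mc C$ realizes $P$. Put $U=\bigcup_{\alpha<\kappa}N_\alpha$. The blocks of $\mc C$ which meet $N_\alpha$ contain fewer than $\kappa$ edges in total. As $\kappa$ is regular, their intersections with $U$ lie in $N_{f(\alpha)}$ for some $f(\alpha)<\kappa$. The limit ordinals closed under $f$ form a club. So we can choose such an ordinal $\delta$ for which $P-N_\delta$ contains an obstruction $Q$ in $D-N_\delta$ of size $<\kappa$.

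By continuity, a block $B$ which meets $N_\delta$ satisfies $B\cap U\subseteq N_\delta$. Since $E(Q)\subseteq U\setm N_\delta$, the union $A$ of the blocks which meet $E(Q)$ is disjoint from $N_\delta$. Thus $\mc C[A]$ realizes $Q$ in $D-N_\delta$, contrary to the induction hypothesis.
\end{proof}

\section{Part I: countable demands and merging}\label{sec:countable}

The first lemma is a form of Hoffman's circulation theorem \cite{hoffman}.

\begin{lemma}\label{lm:finite}
Let $P$ be a finite demand which contains no obstruction in $D$. Then $P$ is realized by a finite sequence which uses no edge of $P\cap D$.
\end{lemma}

\begin{proof}
We use induction on $|P\setm D|$, the case $P\subseteq D$ being trivial. Take $uv\in P\setm D$, so that this edge points from $v$ to $u$ in $D$. Let $X$ be the set of vertices that can be reached from $u$ along directed paths in $D\setm P$. If $v\notin X$, then all arcs of $D$ leaving $X$ belong to $P$, and together with $uv$ they form an obstruction. Hence $v\in X$, and $vu$ lies on a directed cycle of $D\setm P$.

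Reverse this cycle. All arcs of $P\cap D$ survive, $uv$ is gained, and $P$ still contains no obstruction. Now apply the induction hypothesis.
\end{proof}

The recursion in the next proof is the one behind Theorem \ref{thm:ejs} in \cite{EJS}.

\begin{theorem}\label{thm:countable}
A countable demand $P$ which contains no finite obstruction in $D$ is realizable in $D$.
\end{theorem}

\begin{proof}
By Zorn's lemma, extend $P$ to a maximal demand $Q$ which contains no finite obstruction. Then $Q$ orients every edge. Otherwise, let $a_0,a_1$ be the two orientations of a missing edge. There are finite $Q_0,Q_1\subseteq Q$ such that $Q_i\cup\{a_i\}$ is an obstruction for $i=0,1$. By Lemma \ref{lm:finite}, some sequence realizes $Q_0\cup Q_1$. It also realizes one of $a_0,a_1$, which contradicts Lemma \ref{lm:easy}.

Write $E(P)$ as an increasing union of finite sets $E_n$. We define finite sequences $\mc C_n$ and digraphs $D_n$, starting with $D_0=D$. At stage $n$, let
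\[
F_n=E_n\cup\bigcup_{m<n}E(\mc C_m).
\]
Let $\mc C_n\in\rs{D_n}$ be given by Lemma \ref{lm:finite} for the demand $Q\uhr F_n$, and put $D_{n+1}=\rev{D_n}{\mc C_n}$. The lemma applies because $D_n$ has the same finite obstructions as $D$.

An edge of $F_n$ agrees with $Q$ in $D_{n+1}$ and is never used afterwards. An edge first used by $\mc C_n$ belongs to $F_{n+1}$, so only $\mc C_n$ and $\mc C_{n+1}$ can use it. Therefore the concatenation of the $\mc C_n$ is a reversal sequence, and it realizes $P$.
\end{proof}

The following consequence drives both uncountable cases. Note that it places no bound on the size of $P$.

\begin{lemma}[Merging]\label{lm:merge}
Let $P$ be a demand in $D$, and let $\mc C_n\in\rs D$ for $n<\oo$. If each finite subset of $P$ is realized by some $\mc C_n$, then $P$ is realizable in $D$.
\end{lemma}

\begin{proof}
Take the finest partition of $E(D)$ in which every block of every $\mc C_n$ lies within one class. Each edge lies in countably many of these blocks, and each block is countable, so the classes are countable.

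Let $K$ be a class. Every finite subset of $P\uhr K$ is realized in $D\uhr K$ by some $\mc C_n[K]$. By Lemma \ref{lm:easy}, the demand $P\uhr K$ contains no finite obstruction in $D\uhr K$. By Theorem \ref{thm:countable}, it is realizable in $D\uhr K$. Observation \ref{obs:glue} finishes the proof.
\end{proof}

\section{Part II: demands of singular size}\label{sec:singular}

\begin{theorem}\label{thm:singular}
Let $P$ be a demand in $D$ of singular size $\lambda$. If every subset of $P$ of size $<\lambda$ is realizable, then so is $P$.
\end{theorem}

\begin{proof}
Let $\mu=\cf(\lambda)$. Fix a continuous increasing sequence $\langle\kappa_i\rangle_{i<\mu}$ of cardinals below $\lambda$, with $\kappa_0\geq\mu$ and with supremum $\lambda$. We construct edge sets $A_i^n$ of size at most $\kappa_i$ by recursion on $n<\oo$, for all $i<\mu$ at once. To start, let the $A_i^0$ be non-empty sets whose union is $E(P)$.

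Suppose that the sets $A_i^n$ are given. For each $i$, choose a surjection $f_i^n:\kappa_i\to A_i^n$, and a sequence $\mc C_i^n\in\rs D$ which realizes $P\uhr A_i^n$ and uses at most $\kappa_i$ edges. Let $A_i^{n+1}$ be the union of
\begin{enumerate}[(a)]
\item the sets $A_j^n$ for $j\leq i$,
\item the sets $f_j^n[\kappa_i]$ for $i<j<\mu$,
\item the set $E(\mc C_i^n)$, and
\item all blocks of the sequences $\mc C_{i+1}^m$, $m\leq n$, which meet $A_i^n$.
\end{enumerate}
This set has size at most $\kappa_i$, since $\mu\leq\kappa_i$ and blocks are countable. Put $A_i=\bigcup_{n<\oo}A_i^n$.

The sets $A_i$ cover $E(P)$, and they increase with $i$ by (a). They also form a continuous sequence. Indeed, let $j$ be a limit ordinal and $e\in A_j$. Then $e=f_j^n(\xi)$ for some $n$ and some $\xi<\kappa_j$. There is $i<j$ with $\xi<\kappa_i$, and then $e\in A_i$ by (b). Consequently $A_0$ and the differences $B_i=A_{i+1}\setm A_i$ are pairwise disjoint and cover $E(P)$.

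By (c), the sequences $\mc C_0^n$ belong to $\rs{D\uhr A_0}$. Each finite subset of $P\uhr A_0$ is realized by one of them. So $P\uhr A_0$ is realizable in $D\uhr A_0$ by Lemma \ref{lm:merge}.

Now fix $i<\mu$ and $m<\oo$. The set $A_{i+1}$ is a union of blocks of $\mc C_{i+1}^m$ by (c), and $A_i$ is such a union by (d). Hence so is $B_i$, and $\mc C_{i+1}^m[B_i]$ realizes $P\uhr(A_{i+1}^m\setm A_i)$ in $D\uhr B_i$. As $m$ grows, these demands increase to $P\uhr B_i$. By Lemma \ref{lm:merge}, the demand $P\uhr B_i$ is realizable in $D\uhr B_i$. We conclude by Observation \ref{obs:glue}.
\end{proof}

\section{Part III: demands of regular size}\label{sec:regular}

\begin{theorem}\label{thm:regular}
Let $\kappa$ be regular and uncountable, and suppose that the Main Theorem holds in all digraphs for demands of size $<\kappa$. Then every demand $P$ of size $\kappa$ which contains no obstruction in $D$ is realizable in $D$.
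\end{theorem}

\begin{proof}
Call an edge set $N$ \emph{good} if $P-N$ contains no obstruction in $D-N$ of size $<\kappa$. The empty set is good. If $N$ is good, then by hypothesis every subset of $P-N$ of size $<\kappa$ is realizable in $D-N$.

Enumerate $E(P)$ as $\{e_\gamma:\gamma<\kappa\}$. We build a continuous increasing sequence $\langle N_\gamma\rangle_{\gamma<\kappa}$ of edge sets of size $<\kappa$, starting with $N_0=\emptyset$. Suppose that $N_\gamma$ is given. For each $\alpha\leq\gamma$ such that $N_\alpha$ is good, choose a sequence
\[
\mc C_{\alpha,\gamma}\in\rs{D-N_\alpha}
\]
which realizes $P\uhr(N_\gamma\setm N_\alpha)$ and uses at most $|N_\gamma|+\aleph_0$ edges. Obtain $N_{\gamma+1}$ from $N_\gamma$ by adding $e_\gamma$ and all edges used by these sequences. The sizes stay below $\kappa$, because $\kappa$ is regular and uncountable.

The sets $N_\gamma$ cover $E(P)$, and $P$ is not an obstruction. So there is a club $C\subseteq\kappa$, containing $0$, such that $N_\alpha$ is good for every $\alpha\in C$. Let $C'\subseteq C$ consist of $0$ and the limit points of $C$ below $\kappa$. This is a club too. By continuity, the sets $N_\beta\setm N_\alpha$, for consecutive elements $\alpha<\beta$ of $C'$, cover $E(P)$. They are pairwise disjoint.

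Fix such $\alpha<\beta$ and put $A=N_\beta\setm N_\alpha$. If $\gamma_0<\gamma_1<\dots$ are the first $\oo$ elements of $C$ above $\alpha$, then $\beta=\sup_n\gamma_n$. The sequence $\mc C_{\alpha,\gamma_n}$ uses only edges of $N_{\gamma_n+1}\setm N_\alpha$, so it belongs to $\rs{D\uhr A}$. Each finite subset of $P\uhr A$ is realized by one of these sequences. By Lemma \ref{lm:merge}, the demand $P\uhr A$ is realizable in $D\uhr A$. Now apply Observation \ref{obs:glue}.
\end{proof}

Theorems \ref{thm:countable}, \ref{thm:singular} and \ref{thm:regular} show, by induction on $|P|$, that every obstruction-free demand $P$ is realizable. Together with Lemma \ref{lm:easy}, this proves the Main Theorem.

\section{Appendix A: tournaments and compactness}\label{sec:tour}

We use the following fact from \cite[Observation 3.1]{ES}. It also follows from Theorem \ref{thm:countable}.

\begin{obs}\label{obs:single}
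If $uv$ is an arc and there are infinitely many edge-disjoint directed paths from $v$ to $u$, then some reversal sequence reverses $uv$, changes nothing else, and uses only $uv$ and edges of these paths.
\end{obs}

Fix a regular uncountable $\kappa$. Define a tournament $T$ on $\{s_\alpha,t_\alpha:\alpha<\kappa\}$ with the following arcs:
\begin{enumerate}
\item $s_\beta s_\alpha$ and $t_\alpha t_\beta$ for $\alpha<\beta$,
\item $s_\beta t_\beta$ for each successor ordinal $\beta$,
\item $t_\alpha s_\beta$ for all remaining pairs.
\end{enumerate}
For a set $S\subseteq\kappa$ of non-zero limit ordinals, let $T_S$ be obtained from $T$ by reversing the arcs $t_\alpha s_\alpha$ with $\alpha\in S$.

If $\alpha$ is a limit ordinal and $\beta<\alpha$ is a successor, then
\[
W(\alpha,\beta)=s_\alpha s_\beta t_\beta t_\alpha
\]
is a directed path in both $T$ and $T_S$. Two such paths with different values of $\beta$ are edge-disjoint.

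\begin{lemma}\label{lm:cuts}
For every $S$ and every vertex set $X$, we have $d^+_{T_S}(X)=d^+_T(X)$.
\end{lemma}

\begin{proof}
Let $J$ be the set of $\alpha\in S$ for which $X$ contains exactly one of $s_\alpha,t_\alpha$. We may assume that $J\neq\emptyset$. It suffices to find $|J|+\aleph_0$ arcs of $T\cap T_S$ which leave $X$.

If $t_\alpha\in X$ for some $\alpha\in J$, then each of the $\kappa$ edge-disjoint paths $t_\alpha t_\beta s_\alpha$, $\beta>\alpha$, contains such an arc. Otherwise $s_\alpha\in X$ and $t_\alpha\notin X$ for all $\alpha\in J$. For a fixed $\alpha\in J$, the paths $W(\alpha,n)$ with $0<n<\oo$ give infinitely many such arcs. If $J$ is infinite, then the paths $W(\alpha,\alpha'+1)$, for consecutive elements $\alpha'<\alpha$ of $J$, give $|J|$ of them.
\end{proof}

\begin{lemma}\label{lm:stat}
If $S$ is stationary, then $T_S$ is not reachable from $T$.
\end{lemma}

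\begin{proof}
Let $N_\alpha$ be the set of edges both of whose ends have index $<\alpha$. For $\alpha\in S$, let $X_\alpha=\{s_\beta:\beta\leq\alpha\}$. The arcs of $T$ which leave $X_\alpha$ are the $s_\beta t_\beta$ with $\beta<\alpha$ a successor, and their edges lie in $N_\alpha$. So $\{s_\alpha t_\alpha\}$ is an obstruction in $T-N_\alpha$. Hence $\{s_\alpha t_\alpha:\alpha\in S\}\subseteq T_S$ is an obstruction in $T$.
\end{proof}

Theorem \ref{thm:example} follows by taking $\kappa=\oo_1$ and $T^*=T_S$ for a stationary $S$.

\begin{proof}[Proof of Corollary \ref{cor:compact}]
Compactness holds at $\aleph_0$ by Lemma \ref{lm:easy} and Theorem \ref{thm:countable}, and at singular cardinals by Theorem \ref{thm:singular}.

\smallskip
\emph{Weakly compact $\kappa$.} By the Main Theorem, it suffices to show that an obstruction $P$ of size $\kappa$ contains a smaller one. Take a witness $\langle N_\alpha\rangle_{\alpha<\kappa}$, a stationary $S$, and for each $\alpha\in S$ an obstruction $P_\alpha\subseteq P-N_\alpha$ in $D-N_\alpha$ of size $<\kappa$. There is a club of limit ordinals $\delta$ such that $|N_\alpha|<\delta$ for all $\alpha<\delta$, and such that $|P_\alpha|<\delta$ and $E(P_\alpha)\subseteq N_\delta$ for all $\alpha\in S\cap\delta$. Since $\kappa$ is $\Pi^1_1$-indescribable, this club contains a regular uncountable $\delta$ for which $S\cap\delta$ is stationary in $\delta$.

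Let $P'=\bigcup_{\alpha\in S\cap\delta}P_\alpha$. Its edges lie in $N_\delta$. They do not all lie in an earlier $N_\beta$, because obstructions are non-empty. So $|P'|=\delta$, and $\langle N_\alpha\rangle_{\alpha<\delta}$ witnesses that $P'$ is an obstruction in $D$.

\smallskip
For the negative statements, call a set $S'$ of non-zero limit ordinals \emph{separated} if there are pairwise disjoint infinite sets $I_\alpha\subseteq\alpha$ of successor ordinals, for $\alpha\in S'$. In that case $T_{S'}$ is reachable from $T$: apply Observation \ref{obs:single} to each $t_\alpha s_\alpha$ and the paths $W(\alpha,\beta)$, $\beta\in I_\alpha$, and concatenate the resulting edge-disjoint sequences.

Every subset of $T_S$ of size $<\kappa$ is contained in $T_{S'}$ for some bounded $S'\subseteq S$. By Lemmas \ref{lm:cuts} and \ref{lm:stat}, we therefore need only a stationary $S$ whose bounded subsets are separated.

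\smallskip
\emph{Successor $\kappa=\mu^+$.} Let $S$ consist of the limit ordinals in $[\mu,\kappa)$. A bounded subset has size at most $\mu$, so its sets $I_\alpha$ can be chosen inside $\mu$.

\smallskip
\emph{Non-reflecting $S$.} We may assume that $S$ consists of non-zero limit ordinals. We show by induction on $\delta<\kappa$ that, for every $\gamma\leq\delta$, the set $S\cap(\gamma,\delta]$ is separated by sets $I_\alpha\subseteq(\gamma,\alpha)$. Only the case where $\delta$ is a limit and $\gamma<\delta$ needs an argument.

Choose a continuous increasing sequence $\langle\gamma_i\rangle_{i<\cf(\delta)}$, cofinal in $\delta$, with $\gamma_0=\gamma$ and $\gamma_i\notin S$ for $i>0$. If $\cf(\delta)=\oo$, use successor ordinals; otherwise use non-reflection. Every element of $S\cap(\gamma,\delta)$ lies in one of the intervals $(\gamma_i+1,\gamma_{i+1}]$. Apply the induction hypothesis to each of them. The ordinals $\gamma_n+1$, $n<\oo$, remain unused, and they can serve as $I_\delta$ if $\delta\in S$.

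\smallskip
Finally, R. B. Jensen \cite{jensen} proved that if $V=L$, then every regular uncountable cardinal which is not weakly compact has a non-reflecting stationary subset.
\end{proof}

\section{Appendix B: nested obstructions}\label{sec:nested}

The obstructions in Section \ref{sec:tour} use clause (ii) of Definition \ref{def:obs} only once. Call an obstruction \emph{flat} if it is finite, or if the smaller obstructions in (ii) can all be taken finite.

\begin{prop}
There is a demand of size $\aleph_2$ which is not realizable and contains no flat obstruction.
\end{prop}

\begin{proof}
We adapt a standard construction of almost free families of countable sets. Let $S=\{\delta<\oo_2:\cf(\delta)=\oo_1\}$, and fix an increasing cofinal map $g_\delta:\oo_1\to\delta$ for each $\delta\in S$. A \emph{point} is an element of $\oo_2$ or of $S\times\oo_1$. An \emph{index} is a pair $i=(\delta,\xi)$ where $\delta\in S$ and $\xi<\oo_1$ is a non-zero limit ordinal. To this index we assign the set of points
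\[
A_i=\{g_\delta(\xi+n):n<\oo\}\cup\{(\delta,\eta):\eta<\xi\}.
\]
The digraph $D$ has vertices $a_p,b_p$ for each point $p$, and vertices $s_i,t_i$ for each index $i$. Its arcs are all $a_pb_p$, all $t_is_i$, and the arcs $s_ia_p$ and $b_pt_i$ for $p\in A_i$. Let $P$ consist of all the arcs $s_it_i$. By Observation \ref{obs:single}, a subset of $P$ is realizable if its sets $A_i$ have pairwise disjoint infinite subsets.

Define the \emph{level} of a vertex to be its subscript if that is an ordinal, and the first coordinate of its subscript otherwise. Let $N_\alpha$ be the set of edges both of whose ends have level $<\alpha$.

Fix $\delta\in S$. For $\xi<\oo_1$, let $M_\xi$ consist of the edges of the arcs $a_pb_p$ and $t_is_i$ whose subscripts have the form $(\delta,\eta)$ with $\eta<\xi$. For an index $i=(\delta,\xi)$, no arc of $D-N_\delta-M_\xi$ leaves $\{s_i\}\cup\{a_p:p\in A_i\}$. So the arcs of $P$ of level $\delta$ form an obstruction of size $\aleph_1$ in $D-N_\delta$. As $S$ is stationary, $P$ is an obstruction in $D$, and hence is not realizable.

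Next, every subset of $P$ of size at most $\aleph_1$ is realizable. To see this, list the levels which occur in it in order type at most $\oo_1$. The ranges of two different maps $g_\delta$ have countable intersection, so each range meets the earlier ones in a countable set. Thus, on each level $\delta$, all but countably many indices $(\delta,\xi)$ can use the sets $\{g_\delta(\xi+n):n<\oo\}$. The remaining ones can use disjoint infinite subsets of $\{\delta\}\times\oo$.

A flat obstruction $P'\subseteq P$ would therefore have size $\aleph_2$. Let $\langle N'_\alpha\rangle_{\alpha<\oo_2}$ be its witness, with union $U$. For a club of $\alpha$ we have $N'_\alpha=U\cap N_\alpha$. For such an $\alpha$, every arc of $P'-N'_\alpha$ has some level $\delta\geq\alpha$. Any finitely many of these arcs can be realized by using disjoint infinite subsets of the sets $\{\delta\}\times\oo$, and this avoids $N_\alpha$. So $P'-N'_\alpha$ contains no finite obstruction in $D-N'_\alpha$, for a club of $\alpha$. This is a contradiction.
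\end{proof}

\section{Open problems}

Theorem \ref{thm:joo} concerns edge-disjoint cycles when every edge has a prescribed direction. We do not have a counterpart of the Main Theorem for partial prescriptions in that setting.

\begin{prob}
Characterize the demands which can be realized by reversing pairwise edge-disjoint cycles.
\end{prob}

The following strengthening of Thomass\'e's conjecture would be a natural test for such a criterion.

\begin{prob}
Does every digraph have a family of pairwise edge-disjoint directed cycles whose reversal leaves dichromatic number at most two?
\end{prob}

The digraph in Section \ref{sec:nested} is far from being a tournament, which leaves room for a simpler statement in the original setting of \cite{ES}.

\begin{prob}
If a reorientation of a tournament is not reachable, must it contain a flat obstruction?
\end{prob}

\begin{thebibliography}{99}

\bibitem{ANS} R. Aharoni, C. St. J. A. Nash-Williams and S. Shelah, A general criterion for the existence of transversals, \emph{Proc. London Math. Soc.} (3) 47 (1983), 43--68.

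\bibitem{BCKR} N. Bowler, J. Carmesin, P. Komj\'ath and C. Reiher, The colouring number of infinite graphs, \emph{Combinatorica} 39 (2019), 1225--1235.

\bibitem{CT} P. Charbit and S. Thomass\'e, Dichromatic number and cycle inversions, arXiv:2401.15130.

\bibitem{EJS} P. Ellis, A. Jo\'o and D. T. Soukup, Reducing the dichromatic number via cycle reversions in infinite digraphs, \emph{European J. Combin.} 90 (2020); arXiv:1909.00873.

\bibitem{ES} P. Ellis and D. T. Soukup, Cycle reversions and dichromatic number in tournaments, \emph{European J. Combin.} 77 (2019), 31--48; arXiv:1708.02441.

\bibitem{hodges} W. Hodges, In singular cardinality, locally free algebras are free, \emph{Algebra Universalis} 12 (1981), 205--220.

\bibitem{hoffman} A. J. Hoffman, Some recent applications of the theory of linear inequalities to extremal combinatorial analysis, \emph{Proc. Sympos. Appl. Math.} 10 (1960), 113--127.

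\bibitem{jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{jensen} R. B. Jensen, The fine structure of the constructible hierarchy, \emph{Ann. Math. Logic} 4 (1972), 229--308.

\bibitem{joo} A. Jo\'o, On partitioning the edges of an infinite digraph into directed cycles, \emph{Advances in Combinatorics} (2021); arXiv:1704.08830.

\bibitem{ryser} H. J. Ryser, Matrices of zeros and ones in combinatorial mathematics, in \emph{Recent Advances in Matrix Theory}, University of Wisconsin Press, 1964, 103--124.

\bibitem{shelah} S. Shelah, A compactness theorem for singular cardinals, free algebras, Whitehead problem and transversals, \emph{Israel J. Math.} 21 (1975), 319--349.

\end{thebibliography}

\end{document}
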